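\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathscr O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\fX}{\mathfrak X}
\newcommand{\oY}{\bar Y}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Aut}{Aut}

\title{Rational curves under del Pezzo transitions}
\author{Claude}
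\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Calabi--Yau threefold obtained by a primitive del Pezzo transition of degree $2$ or $3$ contains a rational curve. In dimension $n\ge4$, every smoothing of a Calabi--Yau variety with ordinary $n$-fold points contains a uniruled subvariety of codimension at most two. No assumption is made on the Picard number, which may be one. The proof has two parts: (i) a rational curve passes through a singular point, and (ii) lines in the local model of the smoothing allow such a curve to be deformed.
\end{abstract}

\maketitle

\section{Introduction}

A geometric transition $Y\xrightarrow{\phi}\oY\rightsquigarrow X$ consists of a crepant resolution $Y$ and a projective smoothing $X$ of a singular projective variety $\oY$. Following Reid \cite{Reid87}, one hopes to understand Calabi--Yau manifolds by passing information along transitions. Lee, Wang and Wang \cite{LWW} did this for the GW/PT correspondence and \emph{del Pezzo transitions} of threefolds, in which $\phi$ contracts a smooth del Pezzo surface of degree $d$ to a point.

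Here we ask whether $X$ has any rational curve to count. Every simply connected projective manifold with trivial canonical bundle is expected to contain one, and Reid's proposal depends on this. For K3 surfaces it is a theorem of Bogomolov and Mumford \cite{MM83}. For threefolds it is known if the Picard number is at least $14$ \cite{Wilson89,HBW92}, or if there is a suitable non-ample divisor \cite{Peternell91,Oguiso93,DF14}. In higher dimensions it is known for elliptic fibrations \cite{DFM19}. None of these criteria applies in Picard number one, where curves have been found from explicit projective models, as in \cite{Clemens83}.

A transition lowers the Picard number, so it offers a way to reach this case. The degeneration formula used in \cite{LWW} is not enough, because it expresses the invariants of $X$ as sums of terms that may cancel. We therefore deform individual curves.

We call a projective variety \emph{Calabi--Yau} if its dualizing sheaf is trivial and $H^1(\cO)=H^2(\cO)=0$. An \emph{ordinary $n$-fold point} is a hypersurface singularity of multiplicity $n$ with smooth projectivized tangent cone.

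\begin{thm*}[Theorem \ref{thm;main} and Corollary \ref{cor;dP}]\leavevmode
\begin{enumerate}
\item Let $Y\to\oY\rightsquigarrow X$ be a primitive del Pezzo transition of Calabi--Yau threefolds of degree $2$ or $3$. Then $X$ contains a rational curve.
\item Let $\oY$ be a singular Calabi--Yau variety of dimension $n\ge4$ whose singularities are ordinary $n$-fold points. Then every smoothing $X$ of $\oY$ contains a uniruled subvariety of dimension at least $n-2$.
\end{enumerate}
The same conclusions hold for all smooth projective deformations of $X$.
\end{thm*}

The first step is to find a rational curve on $Y$ that meets the exceptional divisor $E$ without lying in it (Theorem \ref{thm;curve}). This step works in every dimension and for every smooth Fano divisor contracted to a point. The difficult case is an irrational nef class of volume zero. As in \cite{Wilson89}, we approximate it by integral classes. We then show that their Seshadri constants stay bounded while their volumes grow, which forces a fibration and permits an induction on the dimension. That small Seshadri constants give fibrations goes back to Hwang and Keum \cite{HK03}. Our estimate along chains of curves follows the idea of Nadel \cite{Nadel91}.

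The second step is to deform a neighbourhood of this curve into $X$ (Proposition \ref{prop;transplant}). We do so by attaching lines of the local model, which also appear in the degeneration formula of \cite{LWW}. If the curve moves in a family of excess dimension, there is an obstruction. We choose the smoothing, by the method of Namikawa and Steenbrink \cite{NS95}, so that the obstruction vanishes at a general member of the family but not identically.

We do not settle the existence problem in general. For threefolds the second step remains open in degrees $d=1$ and $d\ge4$; see Remark \ref{rmk;limits}. We work over $\bC$.

\section{Local Models}

\subsection{Transitions}

\begin{notation}\label{nota;main}
Let $\oY$ be a Calabi--Yau variety of dimension $n\ge3$ with a nonempty finite singular set. We assume that each singular point is a hypersurface singularity $F(x_0,\dots,x_n)=0$, where $F=f+(\text{terms of weight}>N)$ for weights $w=(w_0,\dots,w_n)$, of one of two types:
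\begin{itemize}
\item[(O)] $w=(1,\dots,1)$, $N=n$, and $f$ defines a smooth hypersurface of degree $n$ in $\bP^n$;
\item[(D)] $n=3$, $w=(1,1,1,2)$, $N=4$, and $f=x_3^2-f_4(x_0,x_1,x_2)$ for a smooth plane quartic $f_4$.
\end{itemize}
Since $\sum w_i=N+1$, the weighted blow-up $\phi\colon Y\to\oY$ is a crepant resolution. Its exceptional divisor $E$ is the disjoint union of the smooth varieties $\{f=0\}\subset\bP(w)$, and $-E$ is $\phi$-ample.
\end{notation}

For a threefold with one singular point, types (O) and (D) are exactly the del Pezzo contractions of degrees $3$ and $2$ \cite[Theorem 2.11]{Reid80}. Such a contraction is \emph{primitive} if $\rho(Y/\oY)=1$, or equivalently if $\oY$ is $\bQ$-factorial.

A point of a component of $E$ of type (O) is \emph{flat} if the differential of the Gauss map vanishes there. The Gauss map is finite, so there are only finitely many flat points. For $n=3$ they are the Eckardt points of the cubic surface.

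Let $G_k$ be the space of polynomials in $x_0,\dots,x_n$ of weighted degree at most $N-k$. We write $g=\sum g_j$ for the decomposition by weight. If $\oY$ has several singular points, $g\in G_k$ means a choice of one polynomial at each. The affine variety $\{f=g\}$ will be the local model of a smoothing. For $n=3$ its closure in $\bP(w,1)$ is the del Pezzo threefold $X_d$ of \cite{LWW}.

\subsection{Smoothings}

\begin{proposition}\label{prop;smoothing}
Let $k=2$. If $n=3$ and $\oY$ is $\bQ$-factorial, we also allow $k=1$. Let $g\in G_k$ be such that $\{f=g\}$ is smooth. Then there is a projective smoothing $\fX\to\Delta$ of $\oY$ with the local equations
\begin{equation}\label{eqn;local}
F(x,t)=f(x)-\sum\nolimits_j t^{N-j}g_j(x)+(\text{terms of weight}>N),
\end{equation}
where $t$ has weight one and $F(x,0)=F(x)$. If $k=2$, the family and these local embeddings are constant modulo $t^2$.
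\end{proposition}

\begin{proof}
A Calabi--Yau variety with isolated rational complete intersection singularities has a smooth Kuranishi space. This is proved in \cite{Namikawa94,Gross97} for $n=3$ and in \cite{Friedman25} in general. Let $S$ be the Kuranishi space of $\oY$. The family over $S$ is projective because $H^2(\cO)=0$.

Let $V\subset Y$ be the preimage of a small Stein neighbourhood of the singular set. By \cite{Schlessinger71}, the map from global to local first order deformations is the restriction
\[
T_0S=H^1(Y\setminus E,T_Y)\longrightarrow H^1(V\setminus E,T_Y)=T^1,\qquad T^1=\bigoplus\bC\{x\}/(F,\partial F).
\]
We claim that it is surjective modulo elements of weight greater than $N-k$.

Put $\cT=T_Y(-\log E)((k-1)E)$. On $V$ there is an exact sequence
\[
0\to\cT\to\bigoplus\nolimits_i\cO\bigl(-(w_i-k+1)E\bigr)\xrightarrow{\ dF\ }\cO\bigl(-(N-k+1)E\bigr)\to0.
\]
We have $H^i(V,\cO(-jE))=0$ for $i>0$ and $j\ge0$. Hence the image of $H^1(V,\cT)$ in $T^1$ consists of classes of weight greater than $N-k$. By the local cohomology sequences on $V$ and $Y$, the claim follows once $H^2_E(Y,\cT)\to H^2(Y,\cT)$ is zero. The dual of this map is
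\begin{equation}\label{eqn;dual}
H^{n-2}(Y,\cT^\vee)\longrightarrow H^0(\oY,R^{n-2}\phi_*\cT^\vee).
\end{equation}

Suppose that $k=2$, so that $\cT^\vee=\Omega^1_Y(\log E)(-E)$. The complex $K^\bullet=\Omega_Y^\bullet(\log E)(-E)$ resolves the extension by zero of $\bC_{Y\setminus E}$, and its Hodge spectral sequence degenerates. Thus every class on the left of \eqref{eqn;dual} lifts to $\mathbb H^{n-1}(Y,K^{\ge1})$. At a singular point the stalks of $R\phi_*K^\bullet$ and of $R^{n-2}\phi_*K^0$ vanish, hence so does the stalk of $R^{n-1}\phi_*K^{\ge1}$. Therefore \eqref{eqn;dual} is zero.

Suppose that $k=1$ and $n=3$. Since $H^1(\cO_E)=H^2(\cO_Y)=0$, the group $H^1(Y,\Omega^1_Y(\log E))$ is spanned by classes of line bundles. The components of $E$ have class zero in it. By $\bQ$-factoriality it is therefore spanned by line bundles from $\oY$, and these are trivial on $V$. This proves the claim.

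Let $F_s(x)$ be a local equation of the family over $S$, and let $h$ range over the polynomial vector fields of degree at most $N$. Send $(s,h)$ to the part of $F_s(x+h(x))$ of weight at most $N-k$. By the claim, this map to $G_k$ is a submersion at the origin. Choose a section through the origin and evaluate it at $-\sum t^{N-j}g_j$. We obtain an arc $(s(t),h(t))=O(t^k)$, whose family has the equation \eqref{eqn;local} and is constant modulo $t^k$.

Finally, suppose that singular points $(x,t)$ of fibres with $t\neq0$ accumulate at the origin. Rescale them to have weighted norm one and pass to a limit. We get a singular point either of $\{f=g\}$ or of $\{f=0\}\setminus\{0\}$, which is impossible.
\end{proof}

\subsection{Lines}

At any point $y\in E$ some coordinate of weight one is nonzero. We call it $x_0$ and write $y=[1:y_1:\dots:y_n]$. Let $\bC[u]_{<m}$ be the space of polynomials of degree less than $m$.

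\begin{definition}
Let $g\in G_1$. A \emph{line through $y$} is a polynomial map $\lambda(u)=(u,\lambda_1(u),\dots,\lambda_n(u))$ such that
\[
\lambda_i=y_iu^{w_i}+v_iu^{w_i-1}+\cdots,\qquad f(\lambda)=g(\lambda).
\]
Its \emph{offset} is $v=(v_1,\dots,v_n)$. Put $P_i=\partial_i(f-g)(\lambda)$. The line is \emph{free} if the map
\[
P\colon\bigoplus_{i=1}^n\bC[u]_{<w_i}\longrightarrow\bC[u]_{<N},\qquad(\zeta_i)\longmapsto\sum P_i\zeta_i,
\]
between spaces of dimension $N$ is an isomorphism.
\end{definition}

By the implicit function theorem, a free line deforms uniquely with $(y,g)$. If $g\in G_2$, the coefficient of $u^{N-1}$ in $f(\lambda)$ vanishes, which says that $v\in T_yE$.

\begin{lemma}\label{lem;free}
Let $y\in E$ and $v\in T_yE$ satisfy one of the following conditions:
\begin{itemize}
\item[(a)] the type is {\rm(O)}, and the differential of the Gauss map is nonzero on $v$;
\item[(b)] the type is {\rm(D)}, and $y_3\ne0$ or $v_3\neq0$;
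\item[(c)] the type is {\rm(D)}, and $v\neq0$ is tangent to the quartic $\{y_3=0\}$ at a point which is not a flex.
\end{itemize}
Then some $g\in G_2$ has a free line through $y$ with offset $v$.

Moreover, a general $g\in G_2$ has a free line through any given point of $E$ which is not flat, and a general $g\in G_1$ has a free line through any given point of $E$.
\end{lemma}

\begin{proof}
Choose $\lambda$ with leading coefficients $y$ and $v$. Then $f(\lambda)$ has degree at most $N-2$, so $\lambda$ is a line for some $g\in G_2$ depending only on $x_0$. Put $\xi_i=x_i-\lambda_i(x_0)$. We may add to $g$ any polynomial
\begin{equation}\label{eqn;modify}
\sum\nolimits_{i\ge1} h_i(x_0)\xi_i,\qquad\deg h_i\le N-2-w_i.
\end{equation}
This keeps the line and replaces $P_i$ by $P_i-h_i$.

In case (a), the two highest coefficients of $P(\zeta)$ are $df_y(\zeta)$ and $d^2f_y(v,\zeta)$. These linear forms are independent by hypothesis. The other rows of the matrix of $P$ can be chosen freely, so we can make it invertible.

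In type (D) we need $P_1,P_2,P_3,uP_3$ to be independent. If $y_3\ne0$, the last two have degrees $2$ and $3$, and we add large multiples of $1$ and $u$ to $P_1$ and $P_2$. If $y_3=0$, we may assume that $\deg P_1=3$. If also $v_3\neq0$, then $P_3$ and $uP_3$ have degrees $1$ and $2$, and we add a general constant to $P_2$. In case (c), $P_1$ and $P_2$ are independent modulo $\bC[u]_{<2}$, as in case (a), and we make $P_3$ a nonzero constant.

At a flat point, start with $v=0$ and use $G_1$. Then the $h_i$ may have degree $N-2$, so only the nonzero row $df_y$ is fixed, and again we get a free line. Finally, the set of $g$ having a free line through $y$ is constructible and open, hence dense when it is nonempty.
\end{proof}

\begin{lemma}\label{lem;zero}
Let $Z\subset E$ be an irreducible divisor and $y\in Z$ a general point. There are $g\in G_2$ and a free line through $y$ with the following property. For $y'\in Z$ near $y$, let $\nu(y')\in T_{y'}E/T_{y'}Z$ be the class of the offset of the nearby line through $y'$. Then $\nu(y)=0$, but $\nu$ is not identically zero.
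\end{lemma}

\begin{proof}
Since Gauss maps are finite, some $v\in T_yZ$ satisfies one of the conditions of Lemma \ref{lem;free}. This gives $g$ and a free line $\lambda$ with $\nu(y)=0$. Suppose that $\nu$ vanishes identically.

Take an immersed arc $y(s)$ in $Z$ with $y(0)=y$. Let $\lambda_s$ be the line through $y(s)$, and put $\eta=\partial_s\lambda_s|_{s=0}$. Then $\deg\eta_i\le w_i$ and $\sum P_i\eta_i=0$. Viewed as binary forms of degrees $w_i$, the $\eta_i$ have no common zero. Indeed, their leading coefficients form the nonzero vector $\dot y(0)$, and a finite common zero $u_0$ would put $\eta/(u-u_0)$ in the kernel of $P$. It follows that
\[
\Bigl\{\sum h_i\eta_i\ \Big|\ \deg h_i\le N-2-w_i\Bigr\}=\bC[u]_{<N-1}.
\]
In type (O), this holds because the $\eta_i$ span the linear forms. In type (D), either $\eta_1,\eta_2$ span the linear forms, or they span a single nonzero form which does not divide $\eta_3$.

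Choose $\zeta\in\bigoplus\bC[u]_{<w_i}$ whose coefficients of $u^{w_i-1}$ form a vector in $T_yE\setminus T_yZ$. Then $P(\zeta)$ has degree at most $N-2$, so $P(\zeta)=\sum h_i\eta_i$ for suitable $h_i$. Let $g'$ be the corresponding polynomial \eqref{eqn;modify}, and let $\lambda_{s,\epsilon}$ be the line through $y(s)$ for $g+\epsilon g'$. Then $\lambda_{0,\epsilon}=\lambda$. Since $g'(\lambda_s)=sP(\zeta)+O(s^2)$, differentiating the equation of the line gives
\[
\partial_\epsilon\lambda_{s,\epsilon}|_{\epsilon=0}=s\zeta+O(s^2).
\]
Thus $\partial_s\partial_\epsilon\nu\neq0$ at the origin, and $g+\epsilon g'$ has the required property for small $\epsilon\ne0$.
\end{proof}

\section{Resolution: Curves through the Singular Points}

The result of this section does not use the type of the singularities.

\begin{theorem}\label{thm;curve}
Let $Y$ be a smooth projective variety of dimension $n\ge2$ with trivial canonical bundle. Let $E\neq0$ be a smooth divisor, and let $H$ be a semiample divisor such that $H|_E\equiv0$ and $H-\epsilon E$ is ample for small $\epsilon>0$. Then some rational curve in $Y$ meets $E$ and is not contained in $E$.
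\end{theorem}

In Notation \ref{nota;main} we take $H$ to be the pullback of an ample divisor. In general, a multiple of $H$ defines a birational morphism $\phi\colon Y\to\oY$ which contracts exactly $E$, and $\phi(E)$ is finite. Put $d=(-E|_E)^{n-1}>0$. Then
\begin{equation}\label{eqn;volume}
(H-\tau E)^n=H^n-\tau^nd.
\end{equation}

\subsection{Three Lemmas}

\begin{lemma}\label{lem;c2}
If $\tau>0$ and $H-\tau E$ is nef, then
\[
c_2(Y)\cdot(H-\tau E)^{n-2}\ge\frac{n+1}{2n}\,\tau^{n-2}d.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $L=H-\tau E$ is an ample $\bQ$-divisor. The bundle $\cT=T_Y(-\log E)$ has $c_1(\cT)=-E$ and $c_2(\cT)=c_2(Y)+E^2$. Its degree with respect to $H\cdot L^{n-2}$ is zero, because $H|_E\equiv0$. By Miyaoka's generic semipositivity theorem \cite{Miyaoka87}, no subsheaf of $T_Y$ has positive degree. Hence $\cT$ is semistable with respect to $(H,L,\dots,L)$. Bogomolov's inequality holds for such nef polarizations \cite{Miyaoka87}, \cite[Theorem 3.2]{Langer04}, and gives
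\[
0\le\bigl(2nc_2(\cT)-(n-1)c_1(\cT)^2\bigr)\cdot L^{n-2}=2n\,c_2(Y)\cdot L^{n-2}-(n+1)\tau^{n-2}d.\qedhere
\]
\end{proof}

A rational fibration is \emph{almost holomorphic} if it restricts to a proper morphism between dense open sets.

\begin{lemma}\label{lem;fibration}
Let $Y$ be a smooth projective $n$-fold with trivial canonical bundle. Let $L$ run through a sequence of ample divisors such that $L^n\to\infty$ and
\[
h^0(L)\ge(1+c)\,L^n/n!
\]
for a fixed $c>0$. Then there is a constant $\delta$ with the following property. For all but finitely many $L$, there is an almost holomorphic fibration on $Y$ whose general fibre has dimension strictly between $0$ and $n$ and is covered by curves of $L$-degree at most $\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1: the Seshadri constants are bounded.} Fix $x\in Y$ and let $\varepsilon=\varepsilon(L,x)$. Choose local coordinates at $x$, and assign to a section the lowest exponent in its Taylor series for the degree-lexicographic order. The Newton--Okounkov body $B$ of $L$ for this valuation has volume $L^n/n!$ \cite{LM09,KK12}. It contains at least $h^0(L)$ lattice points. By the description of $\varepsilon$ in terms of separation of jets, it also contains the standard simplex of size $\varepsilon$. Hence $B+[0,1]^n\subset(1+n/\varepsilon)B$, and so
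\[
h^0(L)\le(1+n/\varepsilon)^n\,L^n/n!.
\]
Thus $\varepsilon(L,x)$ is bounded above, independently of $L$ and $x$.

\emph{Step 2: curves of bounded degree.} By \cite{AS95}, $m_0L$ is base point free for some $m_0$ depending only on $n$. Put $A=(n+1)m_0L$. Kodaira vanishing and Castelnuovo--Mumford regularity show that $A$ embeds $Y$ as a projectively normal variety, with ideal generated in degrees at most $n+2$.

By Step 1 there is a fixed integer $j$ such that every $x$ lies on an irreducible curve $C$ with $A\cdot C<j\mult_xC$. Every hyperplane section of multiplicity at least $j$ at $x$ contains $C$. Therefore $C$ lies in a linear space $\Lambda$ of dimension less than $j^n$. By B\'ezout's theorem, a component of $Y\cap\Lambda$ containing $C$ has degree at most $\delta=(n+2)^{j^n}$. Cutting it with hyperplanes through $x$, we find a curve through $x$ of $A$-degree at most $\delta$.

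Choose an irreducible covering family of such curves and take its closure in the Chow variety. There is an almost holomorphic fibration whose very general fibres are the classes of points joined by chains of members of this family. Two points of such a fibre are joined by a chain of fewer than $2^n$ members \cite{Campana81}, \cite[IV.4.16]{Kollar96}. It remains to show that the base is not a point.

\emph{Step 3: multiplicities along chains.} Let $\Theta\in|kA|$, and let $C$ be an irreducible curve of $A$-degree at most $\delta$. Let $\mu$ be the multiplicity of $\Theta$ at a general point of $C$, and let $z\in C$. The Taylor term of order $\mu$ of an equation of $\Theta$ is a nonzero section of $\mathrm{Sym}^\mu\Omega^1_Y\otimes\cO(kA)$ on the normalization of $C$. It vanishes to order at least $\mult_z\Theta-\mu$ at a point over $z$.

The bundle $T_Y(nA)\cong\Omega_Y^{n-1}(nA)$ is globally generated. Contracting with a general section of its $\mu$-th symmetric power gives a nonzero section of $\cO((k+n\mu)A)$. Hence $\mult_z\Theta-\mu\le(k+n\mu)\delta$. It follows that
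\[
\mult_z\Theta+k\le(1+n\delta)(\mult_{z'}\Theta+k)\qquad\text{for all }z,z'\in C.
\]
If the base is a point, any $x$ is joined to a point outside $\Theta$ by at most $\ell=2^n\delta$ such curves. Then $\mult_x\Theta\le(1+n\delta)^\ell k$ for all $k$ and $\Theta$. Counting jets at $x$ gives $A^n\le(1+n\delta)^{n\ell}$, which fails when $L^n$ is large.
\end{proof}

\begin{lemma}\label{lem;elliptic}
The conclusion of Theorem \ref{thm;curve} holds if $Y$ is covered by a family of smooth curves of genus one which meet $E$.
\end{lemma}

\begin{proof}
The images in $\oY$ of a one-parameter subfamily pass through a fixed point $p\in\phi(E)$. If the $j$-invariant varies, a limit cycle is a union of rational curves containing $p$. If it is constant, then after a base change we have a nontrivial family of maps from a fixed elliptic curve which send the origin to $p$. Bend-and-break \cite[Corollary 1.7]{KM98} then gives a rational curve through $p$. In both cases we take its strict transform.
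\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm;curve}]
We use induction on $n$. If $n=2$, then $E^2<0$, so $Y$ is a K3 surface. An ample divisor on $Y$ is linearly equivalent to a sum of rational curves \cite{MM83}, \cite[Proposition 2.5]{BHT11}. This sum is connected, meets $E$, and is not contained in $E$. One of its components is the required curve.

Let $n\ge3$. Let $\tau$ be the largest real number for which $D=H-\tau E$ is nef.

\emph{Case 1: $D^n>0$.} For rational $\tau'$ slightly larger than $\tau$, the divisor $H-\tau'E$ is big and not nef. A small multiple of an effective representative is a klt boundary. The cone theorem gives a rational curve $C$ with $(H-\tau'E)\cdot C<0$. Then $E\cdot C>0$, so $C$ meets $E$. It is not contained in $E$, since $-E|_E$ is ample.

In the remaining cases $D^n=0$. We have $D^{n-1}\cdot E>0$, and $c_2(Y)\cdot D^{n-2}>0$ by Lemma \ref{lem;c2}.

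\emph{Case 2: $D^n=0$ and $\tau$ is rational.} On a manifold with trivial canonical bundle, a nef divisor with $D^n=0$, $D^{n-1}\not\equiv0$ and $c_2\cdot D^{n-2}>0$ is semiample and defines a genus one fibration \cite[Theorem 10 and Corollary 11]{Kollar15}. A general fibre $C$ satisfies $\tau E\cdot C=H\cdot C>0$, so Lemma \ref{lem;elliptic} applies.

\emph{Case 3: $D^n=0$ and $\tau$ is irrational.} Choose a sequence of pairs of positive integers with $a\to\infty$ and $0<\tau a-b<1/a$. The divisors $L=aH-bE$ are ample. By \eqref{eqn;volume},
\[
L^n=d\bigl((\tau a)^n-b^n\bigr)=O(a^{n-2}).
\]
On the other hand, Riemann--Roch and Kodaira vanishing give
\[
h^0(L)-\frac{L^n}{n!}=\Bigl(\frac{c_2(Y)\cdot D^{n-2}}{12\,(n-2)!}+o(1)\Bigr)a^{n-2}.
\]
Hence $h^0(L)\ge(1+c)L^n/n!$ for some $c>0$ and all large $a$. Also $h^0(L)\to\infty$, and the inequality $h^0(L)\le L^n+n$ shows that $L^n\to\infty$.

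Apply Lemma \ref{lem;fibration} with $a>\delta$ large, and let $W$ be a very general fibre. It is smooth and has trivial canonical bundle. A curve disjoint from $E$ has $L$-degree at least $a$, so $W$ meets $E$. If $\dim W=1$, we use Lemma \ref{lem;elliptic}. Otherwise $E\cap W$ is a nonzero smooth divisor in $W$, by generic smoothness, and we apply the induction hypothesis to $(W,E\cap W,H|_W)$.
\end{proof}

\subsection{Minimal Curves}

Among the curves $\Gamma$ given by Theorem \ref{thm;curve}, consider those with $H\cdot\Gamma$ minimal. Among these, choose one with $E\cdot\Gamma$ maximal, which is possible because $H-\epsilon E$ is ample. Let $M$ be an irreducible component through $\Gamma$ of the normalized space of rational curves on $Y$ \cite[II.2]{Kollar96}.

\begin{proposition}\label{prop;minimal}
Let $n\ge3$. The variety $M$ is projective, and the following hold.
\begin{enumerate}
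\item Only finitely many members of $M$ pass through a given point of $Y\setminus E$.
\item The dimension of $M$ is $n-3$ or $n-2$.
\item If $\dim M>0$, then exactly one point on the normalization of each member maps to $E$. The resulting map $y\colon M\to E$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
A limit of members of $M$ is a connected cycle of rational curves which meets $E$ and is not contained in $E$. So it has a component $\Gamma'$ with the same two properties. By minimality $H\cdot\Gamma'=H\cdot\Gamma$, and the rest of the cycle lies in $E$. If the rest were nonzero, we would have $E\cdot\Gamma'>E\cdot\Gamma$. Thus the family is unsplit, and $M$ is projective.

Take a nonconstant map from a smooth projective curve to $M$. The universal family pulls back to a geometrically ruled surface $R$, and $R\to\oY$ is generically finite. Every curve contracted by this map has negative self-intersection. A geometrically ruled surface has at most one such curve, and that curve is a section. The preimage of $E$ is nonempty and contracted, so it is this section, and no other curve is contracted. This proves (1) and the first part of (3).

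If $y$ were constant along the curve, the image of $R$ would be a surface meeting the Cartier divisor $E$ in a single point, which is impossible. Finally, $\dim M\ge n-3$ by deformation theory. By (1) the members of $M$ sweep out a variety of dimension $\dim M+1$, and $Y$ is not uniruled. This proves (2).
\end{proof}

\section{Smoothing: Deformation of Curves}

We return to Notation \ref{nota;main}, and fix a nowhere vanishing $n$-form $\Omega$ on $Y$.

\subsection{Neighbourhoods}

\begin{proposition}\label{prop;transplant}
Let $\fX\to\Delta$ be the smoothing given by Proposition \ref{prop;smoothing} for $g\in G_k$. Let $\Gamma\subset Y$ be an irreducible curve not contained in $E$, and choose a free line through each point of $\Gamma\cap E$. After shrinking $\Delta$, there are a smooth family of complex manifolds $\cU\to\Delta$ and a holomorphic map $\Phi\colon\cU\to\fX$ over $\Delta$ such that:
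\begin{enumerate}
\item $\cU_0$ is a neighbourhood of $\Gamma$ in $Y$, and $\Phi|_{\cU_0}=\phi$;
\item $\cU_t\to\fX_t$ is a local isomorphism for $t\neq0$;
\item if $k=2$, the Kodaira--Spencer class of $\cU$ is represented by the polar parts $\pm u^{-1}v(y)$ near the points of $\Gamma\cap E$. Here $u=x_0$ is a local equation of $E$, and $v(y)\in T_yE$ is the offset of the nearby line through $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Near a point of $\Gamma\cap E$, take coordinates $(y,u)$ on $Y$, with $y\in E$ and $u=x_0$. The other components of $\phi$ are $\phi_i=u^{w_i}(y_i+O(u))$. We look for an extension of $\phi$ of the form
\begin{equation}\label{eqn;chart}
x_0=u,\qquad x_i=\phi_i(y,u)+\sum_{j=1}^{w_i}c_{ij}u^{w_i-j}t^j\quad(1\le i\le n).
\end{equation}
Treat the $N$ quantities $c_{ij}$ as independent variables and substitute into \eqref{eqn;local}. The result lies in the ideal $(u,t)^N$ and vanishes for $t=0$. It can therefore be written as
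\[
\sum_{j=1}^N\Psi_j(y,u,t,c)\,u^{N-j}t^j
\]
with holomorphic $\Psi_j$. For $u=t=0$, the equations $\Psi_1=\dots=\Psi_N=0$ say that the $c_{ij}$ are the coefficients of a line through $y$. Their Jacobian in $c$ is the map $P$. Since our line is free, the implicit function theorem gives a holomorphic solution $c(y,u,t)$. Thus \eqref{eqn;chart} defines a map to $\fX$.

Away from $E$ we extend $\phi$ by local trivializations of $\fX$. We obtain a finite cover $\{U_a\}$ of $\Gamma$, with overlaps disjoint from $E$, and maps $\Phi_a\colon U_a\times\Delta\to\fX$. After shrinking, these are local isomorphisms over the overlaps. The branches of $\Phi_a^{-1}\Phi_{a'}$ which equal the identity at $t=0$ satisfy the cocycle condition. They define $\cU$ and $\Phi$, and (1) holds.

Pull back a local generator of $\omega_{\fX/\Delta}$ by $\Phi$. It extends across $E\cap\cU_0$, which has codimension two in $\cU$. It has no zero on $\cU_0$ because $\phi$ is crepant. This gives (2) after shrinking $\cU$.

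If $k=2$, choose the trivializations away from $E$ to agree modulo $t^2$ with the one in Proposition \ref{prop;smoothing}. The Kodaira--Spencer cocycle is then the $t$-derivative of \eqref{eqn;chart} at $t=0$. In the coordinates $x_i/u^{w_i}$ of the blow-up, this derivative is $u^{-1}c_{i1}(y,u,0)$, and $c_{i1}(y,0,0)=v_i(y)$.
\end{proof}

\subsection{Obstructions}

Let $\cU\to\Delta$ be a smooth family whose central fibre is an open subset of $Y$, and let $\gamma\colon\bP^1\to\cU_0$ be birational onto its image. Let $\cM\to\Delta$ be the germ at $\gamma$ of the space of maps from $\bP^1$ to the fibres, modulo $\Aut\bP^1$. It has a Kuranishi model
\begin{equation}\label{eqn;kuranishi}
\cM=\{\kappa=0\},\qquad\kappa\colon A\times\Delta\to\bC^r,\qquad r=h^1(\gamma^*T_Y),
\end{equation}
where $A$ is a smooth germ of dimension $r+n-3$. Write $\kappa_0$ for the restriction to $t=0$. At a point $\gamma'$ of $\cM_0$, the cokernel of $d\kappa_0$ is $H^1(\gamma'^*T_Y)$, and obstruction classes are computed by evaluating $\kappa$.

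If $\dim\cM_0=n-3$, then \eqref{eqn;kuranishi} shows that $\cM_t$ is nonempty of dimension $n-3$ for small $t$.

Suppose instead that the reduced space of $\cM_0$ is smooth of dimension $n-2$. Denote it by $M$, and denote the maps by $\gamma_b(z)$, where $b=(b_1,\dots,b_{n-2})$. Define
\[
\sigma_b\colon H^1(\gamma_b^*T_Y)\to H^1(\omega_{\bP^1})=\bC,\qquad o\mapsto\Omega(o,\partial_z\gamma_b,\partial_{b_1}\gamma_b,\dots,\partial_{b_{n-2}}\gamma_b)\,dz.
\]
We call $\gamma$ \emph{general} if $\sigma_b\neq0$ at $\gamma$, and if every component of the normal cone of the germ $\cM_0$ in $A$ dominates $M$. These conditions depend only on $Y$ and $\gamma$. They hold on a dense Zariski open subset of any $(n-2)$-dimensional component of the space of rational curves whose members sweep out a divisor.

\begin{lemma}\label{lem;obstruction}
Let $\gamma$ be general, and let $\alpha(b)$ be the value of $\sigma_b$ on the pullback of the Kodaira--Spencer class of $\cU$. Suppose that $\alpha$ vanishes at $\gamma$, but not identically. Then $\cM_t$ is nonempty of dimension $n-3$ for small $t\ne0$.
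\end{lemma}

\begin{proof}
Take coordinates $(q,b)$ on $A$ with $q\in\bC^{r-1}$ and $M=\{q=0\}$. Change the frame of $\bC^r$, depending on $b$, so that $\sigma_b$ is the last coordinate. Write $\kappa=(\kappa',\kappa'')$ accordingly. Then $\partial_t\kappa''=\pm\alpha$ on $M\times\{0\}$. We claim that
\begin{equation}\label{eqn;small}
|\kappa_0''|=o(|\kappa_0|)\qquad\text{as }q\to0.
\end{equation}
This is a form of the cone reduction of Kiem and Li \cite{KL13}. Since $\sigma$ is defined only on the reduced space, we give a proof.

We may assume that $\kappa_0\not\equiv0$. Let $Q$ be a component of the exceptional divisor of the normalized blow-up of the ideal $(\kappa_0)$, and let $m$ be the order of this ideal along $Q$. It suffices to show that $\kappa_0''$ has order greater than $m$. Since $\gamma$ is general, $Q$ dominates $M$. Through a general point of $Q$ we can therefore take a smooth slice with coordinates $(s,b)$, where $s$ is an equation of $Q$. On this slice $\kappa_0=s^mo(s,b)$.

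We have a family of maps $\bP^1\to Y$ over $\{s^m=0\}$. The obstruction to extending it over $\{s^{m+1}=0\}$ is the class of $o(0,b)$. Choose extensions $\gamma_1$ and $\gamma_2$ over two discs covering $\bP^1$. Their difference is $s^m\tilde o$, where $\tilde o$ is a cocycle representing the obstruction. Write
\[
\gamma_i^*\Omega=\psi_i\,dz\wedge ds\wedge db_1\wedge\dots\wedge db_{n-2}.
\]
The $\psi_i$ are defined modulo $s^m$, and
\[
\psi_1-\psi_2=\pm ms^{m-1}\Omega(\tilde o,\partial_z\gamma_b,\partial_{b_1}\gamma_b,\dots,\partial_{b_{n-2}}\gamma_b).
\]
Modulo $s^{m-1}$ the forms $\psi_i\,dz$ glue, and they vanish because $H^0(\omega_{\bP^1})=0$. Dividing the last equation by $s^{m-1}$ shows that the cocycle defining $\sigma_b(o)$ is a coboundary. So the last coordinate of $o(0,b)$ is zero, which proves \eqref{eqn;small}.

By \eqref{eqn;small}, the zero set of $\kappa_0'$ is $M$. Hence $\cM'=\{\kappa'=0\}$, which is defined by $r-1$ equations, is a finite branched cover of the $(b,t)$-space. On $\cM'$ we have $\kappa_0'=O(t)$, and therefore $\kappa_0''=o(t)$. Thus $\kappa''/t$ extends continuously to $\cM'$, with value $\pm\alpha$ at $t=0$.

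The product of $\kappa''/t$ over the sheets is a holomorphic function of $(b,t)$. Up to sign, it restricts to a positive power of $\alpha$ at $t=0$. Its zero set is therefore a nonempty hypersurface germ which does not contain $\{t=0\}$. For $t\ne0$, the space $\cM_t$ is finite and surjective over the fibre of this hypersurface, and the lemma follows.
\end{proof}

\subsection{Rational Curves}

\begin{theorem}\label{thm;main}
Let $\oY$ be as in Notation \ref{nota;main}. If $n=3$, assume that $\oY$ is $\bQ$-factorial or that $E$ has no flat point. Then $\oY$ is smoothable, and every smoothing $X$ of $\oY$ contains a uniruled subvariety of dimension at least $n-2$. So does every smooth projective deformation of $X$.
\end{theorem}

\begin{proof}
Let $M$ be the family of Proposition \ref{prop;minimal}. We first choose a smoothing and a member $\gamma\colon\bP^1\to\Gamma$ of $M$ for which $\cM_t$ is nonempty of dimension $n-3$ for small $t\neq0$.

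\emph{Case 1: $\dim M=n-3$.} Take a member lying on no other component, so that $\dim\cM_0=n-3$. If $n\ge4$, it meets $E$ in one point, which moves with the member. We may therefore assume that this point is not flat. Take $k=1$ if $n=3$ and $\oY$ is $\bQ$-factorial, and $k=2$ otherwise. By Lemma \ref{lem;free}, a general $g\in G_k$ has a free line through every point of $\Gamma\cap E$. Also $\{f=g\}$ is smooth, since the constant term of $g$ is general. Propositions \ref{prop;smoothing} and \ref{prop;transplant} give a family $\cU$, and the assertion follows from \eqref{eqn;kuranishi}.

\emph{Case 2: $\dim M=n-2$.} The members of $M$ sweep out a divisor in $Y$, and $Z=y(M)$ is a divisor in $E$. Let $M^\circ\subset M$ be a dense open set of general members on which $y$ is a local isomorphism onto the smooth locus of $Z$. By Lemma \ref{lem;zero}, there are $g\in G_2$ and a free line for which $\nu$ vanishes at a point of $y(M^\circ)$, but not identically. This property survives a small perturbation of $g$ and of the point, so we may assume that $\{f=g\}$ is smooth. Let $\gamma\in M^\circ$ be the corresponding member, and construct $\fX$ and $\cU$ with $k=2$.

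Put $e=E\cdot\Gamma$. Each $\gamma_b$ meets $E$ at a single point of $\bP^1$, so we can choose the local coordinate $z$ there with $u\circ\gamma_b=z^e$. Then $\partial_z\gamma_b$ has $u$-component $ez^{e-1}$, and the vectors $\partial_{b_i}\gamma_b$ have $u$-component zero. By Proposition \ref{prop;transplant}(3),
\begin{align*}
\alpha(b)&=\pm\operatorname{Res}_{z=0}\Omega\bigl(z^{-e}v,\partial_z\gamma_b,\partial_{b_1}\gamma_b,\dots,\partial_{b_{n-2}}\gamma_b\bigr)\,dz\\
&=\pm e\,\Omega\bigl(v(y(b)),\partial_u,\partial_{b_1}y,\dots,\partial_{b_{n-2}}y\bigr).
\end{align*}
This is a unit times $\nu(y(b))$. Lemma \ref{lem;obstruction} gives the assertion.

In both cases, Proposition \ref{prop;transplant}(2) yields a rational curve $\gamma_t$ in the smooth variety $\fX_t$ whose deformation space there has the expected dimension $n-3$. Consider its deformations in the family over the Kuranishi space $S$ of $\oY$. Each component of this relative deformation space has dimension at least $\dim S+n-3$, so its projection to $S$ is open at $\gamma_t$.

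Take a small hypersurface transverse to $\Gamma$ at a general point, extend it to the nearby fibres, and send each curve to its intersection point with it. By Proposition \ref{prop;minimal}(1), this map is quasi-finite at $\gamma$. Hence it is quasi-finite at $\gamma_t$, and then at all small deformations of $\gamma_t$ over $S$. Thus, over a nonempty open subset of $S$, these curves sweep out a set of dimension at least $n-2$ in each fibre.

Let $\Sigma$ be the union of the images of all genus zero stable maps to the fibres which have the same degree as $\gamma_t$. It is an analytic set, proper over $S$. The locus where its fibres have dimension at least $n-2$ is closed analytic and contains an open set, so it is all of $S$. Every component of a fibre of $\Sigma$ is uniruled. This proves the assertion for all small deformations of $\oY$.

Finally, a Calabi--Yau manifold has a smooth Kuranishi space carrying a projective family. If the assertion holds on a nonempty open subset of this space, for curves of a fixed class, the preceding argument shows that it holds everywhere. By openness of versality, it therefore propagates through every connected smooth projective family.
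\end{proof}

\begin{corollary}\label{cor;dP}
Let $Y\xrightarrow{\phi}\oY\rightsquigarrow X$ be a del Pezzo transition of Calabi--Yau threefolds of degree $d$, with exceptional surface $E$. Then every smooth projective deformation of $X$ contains a rational curve in each of the following cases:
\begin{enumerate}
\item $d=2$;
\item $d=3$ and $\phi$ is primitive;
\item $d=3$ and $E$ has no Eckardt point.
\end{enumerate}
\end{corollary}

\begin{proof}
The singular point is of type (D) in case (1), and of type (O) in cases (2) and (3). The hypothesis of Theorem \ref{thm;main} holds in each case.
\end{proof}

\begin{remark}\label{rmk;limits}
Theorem \ref{thm;curve} and Proposition \ref{prop;minimal} hold for del Pezzo transitions of every degree, so $\oY$ always has a rational curve through its singular point. The restriction on the degree comes from the local models. For $d=1$, all coordinates of weight one vanish at the base point of $|{-K_E}|$, and the construction of free lines fails there. For $d=4$, the analogue of $G_2$ contains only constants, which is too small for the proof of Lemma \ref{lem;zero}. For $d\ge5$, the singularity is not a complete intersection.
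\end{remark}

\end{document}
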